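\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A short proof of the local convergence to equilibrium for
self-consistent transfer operators with contracting differential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castorrini, Galatolo and Tanzi proved that a fixed point of a self-consistent
transfer operator attracts nearby measures exponentially fast if an iterate of
the differential is a contraction, whatever the strength of the coupling. We
give a short proof, consisting of one identity, an induction, and one
application of the Lasota--Yorke inequality. It needs no loss of memory
estimate, no third space of measures, and no mixing assumption on the linear
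operator at the fixed point. It also bounds the rate of convergence, and the
same identity gives a converse.
\end{abstract}

\tableofcontents

\section{Introduction}

When infinitely many copies of a map interact through a mean field, the state
of the population is a probability measure $\mu$. One step of the dynamics
sends it to $\cL(\mu)=L_\mu\mu$, where $L_\mu$ is a linear transfer operator
depending on the state. The nonlinear map $\cL$ is called a
\textit{self-consistent transfer operator} (STO). Its fixed points are the
equilibria of the population, and one would like to know which of them attract
nearby states (see \cite{T} for a survey).

For weak coupling the question has been answered in many settings: see
\cite{K,ST} for expanding maps, \cite{BLS} for Anosov diffeomorphisms, and
\cite{G} for a general framework that includes systems with noise. Beyond weak
coupling, bifurcations and the local stability of equilibria are studied in
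\cite{BL}, and cone contractions are used in \cite{CGT2}. The differential of
an STO has recently been applied to Newton's method \cite{BFP} and to
macroscopic Lyapunov exponents \cite{AT}.

The classical principle of linearized stability does not apply directly to an
STO. The differential contracts in a strong norm, while the remainder of the
linearization is small only in a weak one. Castorrini, Galatolo and Tanzi
\cite[Proposition 5]{CGT} showed that the principle holds
nevertheless.\footnote{Numbering and comparisons refer to the arXiv version of
\cite{CGT}.} Their proof has two parts. The first is an expansion of every
iterate of $\cL$ in the strong norm, which requires a third, still stronger,
space. The second is a loss of memory theorem for sequential compositions,
proved in two lemmas, which requires convergence to equilibrium for the linear
operator $L_h$ at the fixed point $h$.

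\medskip
\textbf{Overview and main results}: We prove the criterion of \cite{CGT}
without either of these parts, and without the assumptions they require:

\begin{center}
\emph{Under a uniform Lasota--Yorke inequality, exponential decay for the
differential at $h$ implies local exponential convergence to $h$ in the strong
norm (Proposition \ref{main}).}
\end{center}

The idea is to subtract the linearized orbit from the true orbit $\mu_n$, and
to propagate the difference with the operators $L_{\mu_n}$ instead of the
differential. The operator $L_{\mu_n}-L_h$, which is responsible for the loss
of regularity, then acts only on the linearized orbit, and that orbit decays by
hypothesis. So the error made at each step is negligible in the weak norm and
exponentially decaying in the strong norm. These are the two quantities that
appear in the Lasota--Yorke inequality.

The framework and the criterion are those of \cite{CGT}, where sequential
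compositions along the orbit and an induction on the iterates are also used.
Playing a weakly small, strongly bounded perturbation against a Lasota--Yorke
inequality is the mechanism of Keller and Liverani \cite{KL}. Convolution
bounds similar to \eqref{bound} below are used, under the name of damping
estimates, to compensate a loss of derivatives in quasilinear equations (see
for example \cite[Proposition 5.1]{NPZ}). No result of these papers is used in
the proofs.

Section \ref{S2} contains the setting, the proof of the criterion
(Subsection \ref{Smain}), and a converse (Subsection \ref{Sconv}). In
Section \ref{S3} we give an example, not covered by \cite{CGT}, in which $L_h$
does not mix.

\section{The self-consistent operator and its linearization at a fixed point}
\label{S2}

Let $X$ be a metric space, and let $B_s\subseteq B_w$ be normed spaces of
finite signed Borel measures on $X$, with $\|\cdot\|_w\le\|\cdot\|_s$. For
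$\tau\in\{s,w\}$, let $P_\tau$ be the set of probability measures in $B_\tau$,
and let $V_\tau=\{g\in B_\tau: g(X)=0\}$.

For each $f\in P_w$ we are given a linear operator $L_f:B_w\to B_w$ which is
Markov (positive and preserving the total mass) and maps $B_s$ to itself. The
STO is
\[
\cL:P_w\to P_w,\qquad \cL(f)=L_ff ,
\]
and it maps $P_s$ to itself. The coupling strength $\delta$ is fixed and
arbitrary, so we omit it from the notation.

\paragraph{Standing assumptions on $L_f$.}
We keep the labels of \cite{CGT}. Their assumption (d) is not needed.

\begin{description}
\item[(a)] (\textit{Fixed point}) There is $h\in P_s$ with $L_hh=h$.

\item[(b)] (\textit{Boundedness}) There is $C$ such that
$\|L_f\|_{w\to w}\le C$ and $\|L_f\|_{s\to s}\le C$ for all $f\in P_w$.

\item[(c)] (\textit{Sequential Lasota--Yorke inequality}) There are
$\lambda\in(0,1)$ and $A,B\ge1$ such that, for all $n\ge0$,
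$f_1,\dots,f_n\in P_w$ and $g\in B_s$,
\[
\|L_{f_n}\cdots L_{f_1}g\|_s\le A\lambda^n\|g\|_s+B\|g\|_w .
\]

\item[(e)] (\textit{Regularity}) There is $C_1$ such that, for all $f\in P_w$
and $g\in B_s$,
\[
\|(L_f-L_h)g\|_w\le C_1\|f-h\|_w\|g\|_s .
\]

\item[(f)] (\textit{Differentiability at $h$}) There is a bounded linear
operator $K:V_w\to V_s$ such that, as $f\to h$ in $P_w$,
\[
\|L_fh-h-K(f-h)\|_s=o(\|f-h\|_w).
\]
\end{description}

The \textit{differential} of $\cL$ at $h$ is the bounded operator
\[
D=L_h+K:V_s\to V_s .
\]
Indeed $\cL(h+g)-h-Dg=(L_{h+g}-L_h)g+[L_{h+g}h-h-Kg]$, which has weak norm
$o(\|g\|_s)$ by \textbf{(e)} and \textbf{(f)}. In \cite{CGT}, $K$ and $D$ are
denoted by $\partial L_{\delta,h}$ and $d\cL_{\delta,h}$. We write $\|D^n\|$
for the operator norm on $V_s$, and $\rho=\inf_{n\ge1}\|D^n\|^{1/n}$ for the
spectral radius. By submultiplicativity, $\|D^n\|=O(\sigma^n)$ for every
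$\sigma>\rho$.

\subsection{Local contraction from the contraction of the differential}
\label{Smain}

\begin{definition}[{\cite[Definition 4]{CGT}}]
The STO has \textit{local strong contraction} to $h$, with rate
$\theta\in(0,1)$, if there are $\epsilon,M>0$ such that
\begin{equation}\label{losc}
\|\cL^n(\mu)-h\|_s\le M\theta^n\|\mu-h\|_s
\end{equation}
for all $n\ge0$ and all $\mu\in P_s$ with $\|\mu-h\|_s\le\epsilon$.
\end{definition}

\begin{proposition}\label{main}
Under the standing assumptions, suppose that $\|D^n\|<1$ for some $n\ge1$, that
is, $\rho<1$. Then $\cL$ has local strong contraction to $h$, with any rate
$\theta\in(\max\{\lambda,\rho\},1)$.
\end{proposition}

\begin{proof}
For $\mu\in P_s$ put $t=\|\mu-h\|_s$ and
\[
\mu_n=\cL^n(\mu),\qquad x_n=D^n(\mu-h),\qquad u_n=\mu_n-h-x_n\in V_s .
\]
The symbols $O(t)$ and $o(t)$ refer to $t\to0$ with $n$ fixed, and are uniform
in $\mu$. We have $u_0=0$. Since $\mu_{n+1}=L_{\mu_n}(h+x_n+u_n)$ and
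$x_{n+1}=L_hx_n+Kx_n$,
\begin{equation}\label{id}
u_{n+1}=L_{\mu_n}u_n+v_n,\qquad v_n=(L_{\mu_n}-L_h)x_n+r_n,
\end{equation}
where $r_n=L_{\mu_n}h-h-Kx_n$.

\smallskip
\textit{The weak norm.} We show by induction that $\|u_n\|_w=o(t)$. If this
holds for $n$, then $\|\mu_n-h\|_w\le\|x_n\|_s+\|u_n\|_w=O(t)$, and
\textbf{(f)} gives
\begin{equation}\label{r}
\|r_n\|_s\le\|L_{\mu_n}h-h-K(\mu_n-h)\|_s+\|Ku_n\|_s=o(t).
\end{equation}
The term $(L_{\mu_n}-L_h)x_n$ has weak norm $O(t^2)$ by \textbf{(e)}, and
strong norm at most $2C\|D^n\|t$ by \textbf{(b)}. Hence
\begin{equation}\label{v}
\|v_n\|_w=o(t),\qquad \|v_n\|_s\le 2C\|D^n\|\,t+o(t).
\end{equation}
So $\|u_{n+1}\|_w\le C\|u_n\|_w+\|v_n\|_w=o(t)$. This closes the induction and
proves \eqref{r} and \eqref{v} for every $n$.

\smallskip
\textit{The strong norm.} By \eqref{id},
$u_n=\sum_{k=0}^{n-1}L_{\mu_{n-1}}\cdots L_{\mu_{k+1}}v_k$. Applying
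\textbf{(c)} to each term and using \eqref{v}, we get
\begin{equation}\label{bound}
\|\mu_n-h\|_s\le b_nt+o(t),\qquad
b_n:=\|D^n\|+2AC\sum_{k=0}^{n-1}\lambda^{n-1-k}\|D^k\| .
\end{equation}

\smallskip
\textit{Iteration.} Take $\sigma$ with $\max\{\lambda,\rho\}<\sigma<\theta$.
Then $b_n=O(n\sigma^n)$ as $n\to\infty$, so we can fix $m\ge1$ with
$b_m<\theta^m$. By \eqref{bound} there is $\epsilon>0$ such that, whenever
$t\le\epsilon$,
\[
\|\mu_m-h\|_s\le\theta^mt
\qquad\text{and}\qquad
\|\mu_j-h\|_s\le(b_j+1)t\quad(0\le j<m).
\]
In particular $\mu_m$ is again $\epsilon$-close to $h$, so the first inequality
can be iterated. Thus $\|\mu_{qm+j}-h\|_s\le(b_j+1)\theta^{qm}t$ for all
$q\ge0$ and $0\le j<m$, which gives \eqref{losc} with
$M=\max_{j<m}(b_j+1)\theta^{-j}$.
\end{proof}

\begin{remark}
Proposition \ref{main} contains \cite[Proposition 5]{CGT}. Each of our standing
assumptions follows at once from the one with the same label there (enlarge the
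constants in \textbf{(c)} if necessary, and absorb $\delta$ into $C_1$). The
condition $\|D^n\|<1$ is their hypothesis 2. The following hypotheses of
\cite{CGT} have not been used:
\begin{itemize}
\item that $h$ lies in a third space $B_{ss}\subseteq B_s$ on which the $L_f$
are uniformly bounded, and that $K:V_w\to B_{ss}$ is bounded (their
hypothesis 1);
\item that $\|L_h^n\|_{V_s\to V_w}\to0$ (their assumption (d));
\item the uniform weak bound on sequential compositions in their (c), and the
strong Lipschitz bound on $f\mapsto L_fh$ in their (e).
\end{itemize}
\end{remark}

\begin{remark}
Estimate \eqref{bound} at time $n$ involves only $L_h$ and
$L_{\mu_0},\dots,L_{\mu_{n-1}}$, and it shows that $\mu_n\to h$ in $B_s$ as
$t\to0$. By induction, it is therefore enough to assume \textbf{(b)},
\textbf{(c)} and \textbf{(e)} for $f$ and $f_i$ in a neighborhood of $h$ in
$P_s$.
\end{remark}

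\subsection{Necessity of the condition on the differential}\label{Sconv}

In \eqref{id} the true orbit and the linearized orbit can exchange roles. This
gives a converse, provided $h$ can be perturbed in every direction within the
probability measures. That is the case, for example, for a strictly positive
density on the circle when $B_s=W^{1,1}$.

\begin{proposition}\label{conv}
Under the standing assumptions, suppose that $h+g\in P_s$ for all $g\in V_s$
with $\|g\|_s$ small enough. If $\cL$ has local strong contraction to $h$ with
rate $\theta$, then $\rho\le\max\{\lambda,\theta\}<1$.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof, in which \eqref{r} and
$\|u_n\|_w=o(t)$ were obtained without assuming $\rho<1$. Since
$u_n+x_n=\mu_n-h$, identity \eqref{id} can be written as
\[
u_{n+1}=L_hu_n+v_n',\qquad v'_n=(L_{\mu_n}-L_h)(\mu_n-h)+r_n .
\]
The first formula gives $\|v'_n\|_w=o(t)$. The second, with \textbf{(b)},
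\eqref{losc} and \eqref{r}, gives $\|v'_n\|_s\le2CM\theta^nt+o(t)$. Applying
\textbf{(c)} to $u_n=\sum_{k<n}L_h^{n-1-k}v'_k$, we find
\[
\|x_n\|_s\le\|\mu_n-h\|_s+\|u_n\|_s
\le M\Big(\theta^n+2AC\,n\max\{\lambda,\theta\}^{n-1}\Big)t+o(t).
\]
Take $\mu=h+tg$ with $g\in V_s$ and $\|g\|_s=1$, so that $x_n=tD^ng$. Dividing
by $t$ and letting $t\to0$ shows that the coefficient of $t$ above bounds
$\|D^n\|$. Taking $n$-th roots concludes the proof.
\end{proof}

For such a fixed point, then, local strong contraction is equivalent to
$\rho<1$. If $\lambda\le\rho<1$, the infimum of the possible rates is exactly
$\rho$.

\section{An example where stability is due to the coupling}\label{S3}

We show that assumption (d) of \cite{CGT} does not follow from the hypotheses
of Proposition \ref{main}. Let $X=\{0,1\}$, and let $B_s=B_w=\mathbb R^2$ with
the $\ell^1$ norm. Put $h=(\frac12,\frac12)$ and $e=(1,-1)$, and fix
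$\delta\ge0$. For a probability vector $f=h+ze$, define
\[
L_fg=g-(pg_0-qg_1)\,e,\qquad p=\min\{1,\delta z^+\},\quad
q=\min\{1,\delta z^-\},
\]
where $z^\pm=\max\{\pm z,0\}$. In words, each subsystem in the more crowded
state leaves it with probability $\min\{1,\delta|z|\}$.

The operators $L_f$ are Markov, and $L_h$ is the identity. So \textbf{(a)}
holds, and \textbf{(b)} and \textbf{(c)} hold with $A=B=C=1$ and any
$\lambda\in(0,1)$. Since $\|f-h\|=2|z|$, assumption \textbf{(e)} holds with
$C_1=\delta$. For $\delta|z|\le1$ we have $L_fh-h=-\frac\delta2(f-h)$, so
\textbf{(f)} holds and
\[
D=\Big(1-\frac\delta2\Big)\mathrm{Id}.
\]
By Propositions \ref{main} and \ref{conv}, the STO has local strong contraction
to $h$ if and only if $0<\delta<4$. On the other hand $L_h=\mathrm{Id}$ has no
convergence to equilibrium, for any value of $\delta$.

\begin{thebibliography}{99}

\bibitem{AT} M. Ahmad, M. Tanzi, \emph{Observable Lyapunov exponents for
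globally coupled maps in the mean-field limit}, arXiv:2609.27484 (2026).

\bibitem{BFP} W. Bahsoun, G. Froyland, M. Phalempin, \emph{Fixed-point
approximation for self-consistent transfer operators with Newton's method},
arXiv:2605.08803 (2026).

\bibitem{BL} W. Bahsoun, C. Liverani, \emph{Mean field coupled dynamical
systems: bifurcations and phase transitions}, Adv. Math. (2025);
arXiv:2402.11076.

\bibitem{BLS} W. Bahsoun, C. Liverani, F. M. S\'elley, \emph{Globally coupled
Anosov diffeomorphisms: statistical properties}, Comm. Math. Phys. 400 (2023).

\bibitem{CGT} R. Castorrini, S. Galatolo, M. Tanzi, \emph{The differential of
self-consistent transfer operators and the local convergence to equilibrium of
mean field strongly coupled dynamical systems}, J. Nonlinear Sci. (2025);
arXiv:2407.09314.

\bibitem{CGT2} R. Castorrini, S. Galatolo, M. Tanzi, \emph{Stability of fixed
points for nonlinear selfconsistent transfer operators via cone contractions},
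arXiv:2408.08745 (2024).

\bibitem{G} S. Galatolo, \emph{Self-consistent transfer operators: invariant
measures, convergence to equilibrium, linear response and control of the
statistical properties}, Comm. Math. Phys. 395 (2022); arXiv:2105.12388.

\bibitem{K} G. Keller, \emph{An ergodic theoretic approach to mean field
coupled maps}, in Fractal Geometry and Stochastics II, Birkh\"auser (2000).

\bibitem{KL} G. Keller, C. Liverani, \emph{Stability of the spectrum for
transfer operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 28 (1999),
141--152.

\bibitem{NPZ} T. Nguyen, R. Plaza, K. Zumbrun, \emph{Stability of radiative
shock profiles for hyperbolic-elliptic coupled systems}, arXiv:0908.1566
(2009).

\bibitem{ST} F. M. S\'elley, M. Tanzi, \emph{Linear response for a family of
self-consistent transfer operators}, Comm. Math. Phys. 382 (2021);
arXiv:2001.01317.

\bibitem{T} M. Tanzi, \emph{Mean-field coupled systems and self-consistent
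transfer operators: a review}, Boll. Unione Mat. Ital. 16 (2023).

\end{thebibliography}

\end{document}
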